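\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\labelenumi}{\normalfont(\roman{enumi})}

\title{Completely reducible subgroups of reductive groups and their centralisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive algebraic group over an algebraically closed field. For $G$ exceptional, Litterick and Thomas listed the projections of a connected $G$-completely reducible ($G$-cr) subgroup to the classical factors of a minimal Levi overgroup, and for type $F_4$ they found centralisers and decided separability. We treat every $G$ in every characteristic. The $G$-cr homomorphisms from a simply connected semisimple group are obtained, each in exactly one way, by twisting `restricted' homomorphisms. The images of the latter form finitely many conjugacy classes, and we identify them in classical factors of any rank. We also determine the connected centraliser of every $G$-cr subgroup, connected or not. For connected subgroups the answer is read from a table of thirteen lines, and we decide exactly which are separable. This covers $E_6$, $E_7$ and $E_8$ in bad characteristic.
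\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive algebraic group over an algebraically closed field $K$ of characteristic $p$. Studying the subgroups of $G$ generalises studying linear representations, and Serre's notion of complete reducibility \cite{Ser} picks out the analogues of the semisimple ones. A subgroup $X$ is \emph{$G$-completely reducible} ($G$-cr) if each parabolic subgroup containing $X$ has a Levi factor containing $X$. It is \emph{$G$-irreducible} if no proper parabolic subgroup contains it. By \cite{BMR}, $X$ is $G$-cr exactly when it is $L$-irreducible for some Levi subgroup $L$, and $L$ is then minimal among the Levi subgroups containing $X$.

For $G$ simple of exceptional type, the simple subgroups and their centralisers were found by Liebeck and Seitz \cite{LS1} and by Lawther and Testerman \cite{LaT}, with small characteristics excluded. Thomas \cite{Tho} classified the irreducible connected subgroups in all characteristics. Litterick and Thomas \cite[Theorem 1.1]{LT} then tabulated the projections of a connected $G$-cr subgroup to the classical factors of $L$. Their tables contain many infinite families, each with its own conditions on field twists. For type $F_4$ they also gave an irredundant list with centralisers and separability \cite[Theorem 1.2]{LT}.

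Here we remove the restrictions on type and rank, and describe the subgroup itself and not only its projections. Let $H$ be simply connected and semisimple. A homomorphism $\phi\colon H\to G$ is called $G$-cr if its image is. Write $C_G(\phi)$ for the centraliser of the image, and $C_G(d\phi)$ for the pointwise stabiliser of the image of the differential. We call $\phi$ \emph{restricted} if it is $G$-cr and $C_G(d\phi)^\circ=C_G(\phi)^\circ$. A \emph{restricted subgroup} is the image of such a homomorphism.

\begin{theorem}\label{thm:main}
Let $G$ be connected and reductive, over a field of positive characteristic $p$. Let $H$ be simply connected and semisimple, with standard Frobenius endomorphism $F$.
\begin{enumerate}
\item A homomorphism $\phi\colon H\to G$ is $G$-cr if and only if there is a restricted homomorphism $(\phi_0,\dots,\phi_n)\colon H^{n+1}\to G$ such that
\[ \phi(h)=\phi_0(h)\,\phi_1(F(h))\cdots\phi_n(F^n(h)). \]
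The $\phi_i$ are unique, apart from trivial terms at the end. So two $G$-cr homomorphisms are conjugate if and only if their sequences are simultaneously conjugate.
\item In \textup{(i)}, the groups $\phi(H)$ and $\phi_0(H)\cdots\phi_n(H)$ have the same centraliser and lie in the same parabolic subgroups.
\item There are finitely many conjugacy classes of restricted homomorphisms $H\to G$, and finitely many conjugacy classes of restricted subgroups of $G$.
\item Let $\phi$ be $G$-cr, with minimal Levi overgroup $L$. Then $\phi$ is restricted if and only if its projection to each simple factor of $L$ is restricted. The projection to a classical factor is restricted if and only if each composition factor of the natural module has restricted high weight, with one addition: when $p=2$ and the factor is orthogonal, the weight $2\lambda_1$ of a factor $C_m$ $(m\ge1)$ of $H$ is also allowed.
\end{enumerate}
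\end{theorem}

\begin{remark}
A decomposition of this kind was proved by Liebeck and Seitz \cite{LS2} for $H$ and $G$ simple and $p$ good, using the known subgroup structure. They define `restricted' by the weights on the Lie algebra of $G$, and with that definition there are exceptions in bad characteristic \cite[\S9]{Tho1}. McNinch and Testerman \cite{MT} gave a more conceptual proof for $H=\SL_2$ in very good characteristic. The idea of exploiting complete reducibility of $d\phi$ is theirs, and Lemma \ref{lem:closed} is a form of a theorem of McNinch \cite{McN}.
\end{remark}

We turn to centralisers. Let $X$ be any $G$-cr subgroup, possibly finite, with minimal Levi overgroup $L$. Then $S=Z(L)^\circ$ is a maximal torus of the reductive group $C_G(X)^\circ$. Let $R$ be the set of non-zero weights of $S$ on the fixed space $C_{L(G)}(X)$, where $L(G)$ is the Lie algebra of $G$.

\begin{theorem}\label{thm:cent}
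Let $G$ be connected and reductive, in any characteristic, and let $X$ be $G$-cr.
\begin{enumerate}
\item Each $\alpha\in R$ has multiplicity one in $C_{L(G)}(X)$.
\item If $p\ne2$ then $R$ is the root system of $C_G(X)^\circ$. If $p=2$ then the roots are those $\alpha\in R$ for which $2\alpha$ is not a weight of $S$ on $L(G)$, and for every other $\alpha\in R$ the weight $2\alpha$ is a root.
\item If $X$ is semisimple then $R$ is given by Table \ref{tab}.
\end{enumerate}
\end{theorem}

Recall that $X$ is \emph{separable} in $G$ if $\dim C_G(X)=\dim C_{L(G)}(X)$. In very good characteristic every subgroup is separable \cite{BMRT1,Her}, and (ii) is then immediate. In bad characteristic non-separable $G$-cr subgroups exist \cite{BMRT1}, and we can say which they are.

\begin{theorem}\label{thm:sep}
A $G$-cr subgroup $X$ is separable in $G$ if and only if it is separable in $L$ and, when $p=2$, there is no $\alpha\in R$ such that $2\alpha$ is a weight of $S$ on $L(G)$. If $X$ is connected, it fails to be separable in $L$ if and only if one of the following holds:
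\begin{enumerate}
\item the scheme-theoretic centre of $L$ is not smooth;
\item the projection of $X$ to some simple factor of $L$ lies in a subsystem subgroup obtained by deleting a node labelled $p$ from the extended Dynkin diagram of that factor.
\end{enumerate}
\end{theorem}

A connected $G$-cr subgroup has the form $X'Z$, where $X'$ is semisimple and $G$-cr and $Z$ is any torus centralising $X'$. Its set $R$ consists of those weights for $X'$ which vanish on $Z$. So the theorems cover all connected $G$-cr subgroups.

We do not determine the full module structure of $L(G)$, nor which subgroups give reductive pairs; both are done for $F_4$ in \cite{LT}. For exceptional factors of $L$, the restricted irreducible subgroups must still be extracted from \cite{Tho}. Our proofs do not use the tables of \cite{LT} or \cite{Tho}, and Section \ref{sec:examples} records some corrections to the former.

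\section{Notation}\label{sec:not}

Subgroups, including centralisers and stabilisers, are closed and reduced. We put $p=\infty$ in characteristic zero. Roots and weights are numbered as in Bourbaki. An irreducible module is denoted by its high weight, $W^{[r]}$ is a Frobenius twist of $W$, and $(a,b)$ is an outer tensor product. We write $V^X$ for a fixed space and $G'$ for a derived group. The parabolic subgroup defined by a cocharacter $\lambda$ is $P_\lambda$. The natural module for $\SO_{2m+1}$ has dimension $2m+1$ for all $p$. In a symplectic space, `singular' means `isotropic'.

\subsection{Marked diagrams}
Let $L$ be a Levi subgroup of $G$ with maximal torus $T$, roots $\Phi_L$ and simple roots $\Pi_L$, and let $S=Z(L)^\circ$. Let $\alpha$ be a non-zero weight of $S$ on $L(G)$, with weight space $V_\alpha$. The roots of $G$ whose restrictions to $S$ lie in $\Z\alpha$ form a closed subsystem $\Phi_\alpha$. It has a base $\Pi_L\cup\{\beta\}$ with $\beta|_S=\alpha$.

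The \emph{marked diagram} of $\alpha$ is the component of this base containing $\beta$, with $\beta$ marked. For example, $(E_7,6)$ means that the component has type $E_7$ and $\beta$ is its sixth simple root. The \emph{depth} $d(\alpha)$ is the coefficient of $\beta$ in the highest root of the component. Thus, for $k\ge1$, $k\alpha$ is a weight if and only if $k\le d(\alpha)$.

The action of $L$ on the spaces $V_{k\alpha}$ factors through a maximal Levi subgroup of the adjoint group of this component, and irreducible subgroups have irreducible images. When studying these spaces for one $\alpha$, we may therefore take $G$ simple and $L$ maximal.

\section{Preliminaries}

\subsection{Results from the literature}
Besides the facts from \cite{BMR} quoted above, we use that normal subgroups of $G$-cr subgroups are $G$-cr \cite[Theorem 3.10]{BMR}. An orbit of a reductive group is affine if and only if its stabiliser is reductive \cite{Ric}. Irreducible modules of small dimension are taken from \cite{Lub}.

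\begin{theorem}[Kempf \cite{Kem}]\label{thm:kempf}
Let a connected reductive group $M$ act linearly on $V$, and suppose $M\cdot v$ is not closed. There is a non-empty set $\Lambda(v)$ of cocharacters $\lambda$ for which $\lim_{t\to0}\lambda(t)v$ exists and lies outside $M\cdot v$. They all define one parabolic subgroup $P(v)$, and $R_u(P(v))$ is transitive on $\Lambda(v)$. Moreover $P(gv)=gP(v)g^{-1}$ for $g\in M$, and $P(av)=P(v)$ for each $M$-module automorphism $a$.
\end{theorem}

We also use \cite[Theorem 3.3]{BMRT2}: if $\lim_{t\to0}\lambda(t)v$ exists and lies in $M\cdot v$, then it lies in $R_u(P_\lambda)\cdot v$.

\begin{theorem}[\cite{UGA}; see also the corrected tables in \cite{Stw}]\label{thm:uga}
Let $G$ have type $E_n$ and let $p$ be bad. Every $x\in L(G)$ with $x^{[p]}=0$ lies in the closure of the orbit of $\sum_{\gamma\in J}e_\gamma$, where $J$ is a set of simple roots of type $3A_1$ or $4A_1$ if $p=2$, of type $2A_2+A_1$ or $2A_2+2A_1$ if $p=3$, and of type $A_4+A_3$ if $p=5$.
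\end{theorem}

\subsection{Fixed vectors of irreducible subgroups}
In this subsection $X$ is an $L$-irreducible subgroup of $L$.

\begin{lemma}\label{lem:fixed}
Let $V$ be an $L$-module on which $S$ acts by a character. Then each $v\in V^X$ has a closed $L'$-orbit.
\end{lemma}

\begin{proof}
Otherwise Theorem \ref{thm:kempf} gives a parabolic subgroup $P(v)$ of $L'$, which is proper as $L'$ is semisimple. Write $x\in X$ as $sx'$ with $s\in S$ and $x'\in L'$. Then $x'v$ is a multiple of $v$, so $x'$ normalises $P(v)$. Hence $X\le SP(v)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:inv}
Let $\alpha\ne0$ and $0\ne e\in V_\alpha^X$.
\begin{enumerate}
\item $V_\alpha^X=Ke$.
\item No non-zero homogeneous $L'$-invariant polynomial on $V_\alpha$ vanishes at $e$.
\item If $L$ has a dense orbit on $V_\alpha$ with reductive stabiliser, then $e$ lies in it.
\item $\alpha$ is not $k$ times a weight of $S$ on $L(G)$ for any $k\ge3$. Labelling the marked diagram of $\alpha$ with $2$ at $\beta$ and $0$ elsewhere gives the weighted Dynkin diagram of a complex nilpotent orbit.
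\end{enumerate}
\end{lemma}

\begin{proof}
A Chevalley basis gives $\Z$-forms of $L'$ and $V_\alpha$. Over $\mathbb C$, the group $L$ has a dense orbit on $V_\alpha$ \cite{ABS}, so homogeneous $L'$-invariants of equal degree are proportional. Factors of invariants are invariant, so the ring of integral invariants is $\Z$ or $\Z[f]$, with $f$ homogeneous and primitive. By Seshadri's theorem \cite[Theorem 3]{Ses}, this ring separates the closed $L'$-orbits over $K$.

The orbit of $e$ is closed by Lemma \ref{lem:fixed}. So $f$ exists and $f(e)\neq0$. Since $S$ rescales $f$ non-trivially, the non-zero vectors with closed $L'$-orbit form the single orbit $L\cdot e$. Every plane contains a non-trivial zero of $f$, which gives (i). A non-zero homogeneous invariant of positive degree is non-zero on some closed $L'$-orbit other than $\{0\}$, which gives (ii).

In (iii) the dense orbit is affine, so its complement is a hypersurface. This is the zero set of a homogeneous polynomial, which is $L'$-invariant as $L'$ is semisimple. Now apply (ii).

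For (iv), let $\alpha=k\alpha_0$ with $k\ge1$. Work in the complex semisimple Lie algebra with root system $\Phi_{\alpha_0}$, graded by the fundamental coweight $\varpi$ of the marked root $\beta_0$. Choose $x$ of degree $k$ with $f(x)\ne0$, and an $\mathfrak{sl}_2$-triple $(x,h,y)$ with $h$ of degree $0$. After conjugating we have $h=c\varpi+h'$, with $h'$ in the real span of the coroots of $L$. Then $[h',x]=(2-ck)x$, and invariance of $f$ forces $ck=2$. So $h'$ centralises $x$, and is therefore orthogonal to $h=[x,y]$ under the Killing form. It is also orthogonal to $\varpi$, so $h'=0$. Hence $2/k=\beta_0(h)$ is an integer. The case $k=1$ gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:cubic}
Suppose $V_\alpha^X\ne0$ and $\alpha$ has diagram $(F_4,2)$, $(E_6,4)$, $(E_7,3)$ or $(E_8,7)$. Then the image of $X$ in the factor $\mathrm{PGL}_2$ of the diagram permutes three distinct points of $\mathbb P^1$. In particular $X$ is disconnected and $p\ne3$. In the case $(F_4,2)$ we also have $p\ne2$.
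\end{lemma}

\begin{proof}
Here $V_\alpha=K^2\otimes N$, where $N$ has dimension $6$, $9$, $15$ or $27$ respectively. For $(F_4,2)$ with $p=2$, the module $N$ has two composition factors of dimension $3$, both irreducible for $X$. As $K^2$ is also irreducible, $X$ has no non-zero fixed vector.

In the other cases $N$ carries an $L'$-invariant cubic form $\nu$: a determinant, a Pfaffian, or the cubic form of $E_6$. On a suitable $3$-space it is $x_1x_2x_3$. So the discriminant of the binary cubic $\nu(xa+yb)$ is a non-zero invariant of $(a,b)\in V_\alpha$. By Lemma \ref{lem:inv}(ii), a non-zero fixed vector gives a cubic with three distinct roots, and $X$ permutes them. If $X$ were connected it would fix each root. If $p=3$, every subgroup of $S_3$ fixes a point of $\mathbb P^1$. Both contradict irreducibility.
\end{proof}

\section{Proof of the main theorem}

Throughout this section $p$ is finite. A \emph{splitting} of $\phi\colon H\to G$ is a pair $(\theta,\theta')$ of homomorphisms $H\to G$, with commuting images, such that $\phi(h)=\theta(h)\theta'(F(h))$. It is \emph{trivial} if $\theta'$ is trivial.

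\subsection{The canonical splitting}

\begin{lemma}\label{lem:closed}
If $\phi$ is $G$-cr then the $G$-orbit of $d\phi$ in $\Hom(L(H),L(G))$ is closed.
\end{lemma}

\begin{proof}
Suppose not. For $h\in H$ we have $\phi(h)\cdot d\phi=d\phi\circ\mathrm{Ad}(h)$, and composition with $\mathrm{Ad}(h)$ is a $G$-module automorphism. So $\phi(H)\le P(d\phi)$ by Theorem \ref{thm:kempf}. Then $\phi(H)$ lies in a Levi factor of $P(d\phi)$, which is $C_G(\lambda)$ for some $\lambda\in\Lambda(d\phi)$. This $\lambda$ fixes $d\phi$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:split}
A $G$-cr homomorphism $\phi$ has exactly one splitting $(\theta,\theta')$ in which $C_G(d\theta)^\circ$ centralises $\theta(H)$. Both $\theta$ and $\theta'$ are $G$-cr and are centralised by $C_G(\phi)$. Moreover $\phi$ is restricted if and only if all its splittings are trivial.
\end{lemma}

\begin{proof}
Put $X=\phi(H)$ and $D=C_G(d\phi)^\circ$. Then $D$ is reductive by Lemma \ref{lem:closed}, and $X$ normalises it. So $XD$ is connected and reductive. Let $E$ be the product of its simple factors which do not lie in $D$. Then $D$ centralises $E$, and $X\le ED'$. As $H$ is simply connected, $\phi$ lifts uniquely to a homomorphism $(\theta,\psi)\colon H\to E\times D'$.

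The group $D$ fixes $d\phi$ and $d\theta$, so it fixes $d\psi=d\phi-d\theta$. In particular $\psi(H)$ acts trivially on the image of $d\psi$, so $d\psi$ kills every root space. The root spaces generate $L(H)$, as $H$ is simply connected. Thus $d\psi=0$, and $\psi=\theta'\circ F$ for some $\theta'$. Since $C_G(d\theta)^\circ=D$, this splitting has the required property.

Let $(\eta,\eta')$ be another such splitting. Then $d\eta=d\phi$, so $\eta'(H)\le D'$. The semisimple group $\eta(H)$ lies in $XD$ and centralises $D$, so it lies in $E$. Uniqueness of the lift gives $(\eta,\eta')=(\theta,\theta')$.

By uniqueness, $C_G(\phi)$ centralises $\theta$ and $\theta'$. Hence $\theta(H)\theta'(H)$ lies in each minimal Levi overgroup $L$ of $X$. It contains $X$, so it is $L$-irreducible and thus $G$-cr. So are its normal subgroups $\theta(H)$ and $\theta'(H)$.

If all splittings are trivial then $\phi=\theta$ is restricted. Conversely, let $\phi$ be restricted and let $(\eta,\eta')$ be any splitting. Then $\eta'(H)\le D$ centralises both $\phi(H)$ and $\eta(H)$. So it centralises itself, and is trivial.
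\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i) and (ii)}
Let $\phi$ be $G$-cr. Apply Lemma \ref{lem:split} to $\phi$, then to $\theta'$, and so on. To see that this stops, fix a faithful $G$-module. Let $m(\phi)$ be the largest weight on it of the sum of the positive coroots of $H$, acting through $\phi$. The weights of $H\times H$, acting through $(\theta,\theta')$, are stable under both Weyl groups. Hence $m(\phi)\ge p\,m(\theta')$, and $m(\theta')=0$ only when $\theta'$ is trivial.

We obtain restricted homomorphisms $\phi_0,\dots,\phi_n$ satisfying the formula in (i). By Lemma \ref{lem:split} their images commute and are centralised by $C_G(\phi)$. So their product $Y$ has the same centraliser as $X=\phi(H)$. It therefore lies in a minimal Levi overgroup of $X$, and is $G$-cr. An element fixing the differential of $(\phi_0,\dots,\phi_n)$ fixes each $d\phi_i$, so $(\phi_0,\dots,\phi_n)$ is restricted.

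Conversely, let $(\phi_0,\dots,\phi_n)$ be restricted, with image $Y$, and define $\phi$ by the formula. Each $\phi_i$ is $G$-cr. Its canonical splitting is centralised by the other $\phi_j$, so it extends to a splitting of $(\phi_0,\dots,\phi_n)$ and must be trivial. Thus each $\phi_i$ is restricted.

Suppose that $\phi(H)\le P=P_\lambda$. Then $d\phi_0=d\phi$ has image in $L(P)$, so $\lim_{t\to0}\lambda(t)\cdot d\phi_0$ exists. By Lemma \ref{lem:closed} and \cite[Theorem 3.3]{BMRT2}, some $R_u(P)$-conjugate of $\lambda$ fixes $d\phi_0$. This conjugate centralises $\phi_0(H)$, so $\phi_0(H)\le P$. Hence $P$ contains the image of $\prod_{i\ge1}\phi_i\circ F^{i-1}$, and by induction $Y\le P$.

So $\phi(H)$ and $Y$ lie in the same parabolic subgroups, and $\phi$ is $G$-cr because $Y$ is. Finally, $(\phi_0,\prod_{i\ge1}\phi_i\circ F^{i-1})$ is the splitting of Lemma \ref{lem:split}, and uniqueness follows by induction. \qed

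\subsection{Proof of Theorem \ref{thm:main}(iii)}
Let $\phi$ be restricted. After conjugating, it maps a fixed maximal torus $T_H$ of $H$ into a fixed maximal torus $T$ of $G$. Let $\Psi$ be the set of roots $\gamma$ of $G$ for which $\gamma\circ\phi|_{T_H}$ is zero or a root of $H$, and put $Z=(\bigcap_{\gamma\in\Psi}\ker\gamma)^\circ$.

The image of $d\phi$ lies in the sum of $L(T)$ and the root spaces for $\Psi$. So $Z$ fixes $d\phi$, and hence centralises $\phi(H)$. Therefore $\phi(T_H)\le T\cap C_G(Z)'$, and on this group the roots in $\Psi$ have finite common kernel. Thus $\phi|_{T_H}$ is determined by $\Psi$ and the characters $\gamma\circ\phi|_{T_H}$ for $\gamma\in\Psi$. This leaves finitely many possibilities, and we fix one.

Embed $G$ in $\GL(V)$. The weights of $H$ on $V$ are now fixed, and so are its composition factors. On the big cell of $H$, the matrix coefficients of a module with these weights have bounded degree in the root coordinates and involve finitely many characters of $T_H$. So they lie in a fixed finite-dimensional space of functions. Choose $h_1,\dots,h_m\in H$ such that no non-zero function in this space vanishes at all of them.

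The tuple $(\phi(h_j))\in G^m$ then determines $\phi$, and it spans the same subalgebra of $\mathrm{End}(V)$ as $\phi(H)$. As $\phi$ is $G$-cr, the $G$-orbit of this tuple is closed \cite[Theorem 5.8]{BMRT2}. Its image in $\GL(V)^m/\!/\GL(V)$ depends only on the composition factors of $V$. The morphism $G^m/\!/G\to\GL(V)^m/\!/\GL(V)$ is finite \cite[Theorem 1.1]{Mar}, so finitely many orbits occur.

For the statement on subgroups, discard the simple factors of $H$ on which $\phi$ is trivial. The rank of $H$ is then at most that of $G$, which leaves finitely many groups $H$. \qed

\subsection{Proof of Theorem \ref{thm:main}(iv)}
The canonical splitting of $\phi$ lies in $L'$, and splittings pass through central isogenies in both directions. So the first assertion follows from Lemma \ref{lem:split}.

Now let $\phi$ have irreducible image in $\SL(V)$, $\Sp(V)$ or $\SO(V)$. Call a composition factor \emph{allowed} if it is as in the statement.

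Suppose that all factors are allowed, but $\phi$ has a non-trivial splitting. Then $H\times H$ has a composition factor $(a,b)$ on $V$ with $b\ne0$. For each such factor, $a+pb$ is the high weight of a composition factor for $\phi$, and it is not restricted. So $p=2$, $V$ is orthogonal, $a=0$, and $b$ is the natural module of a factor $C_m$.

The weights of this $C_m$ outside its root lattice give a non-zero direct summand of $V$. An irreducible submodule of this summand is the natural module for $C_m$. As $C_m$ is transitive on its non-zero vectors, it is totally singular. This contradicts irreducibility, so $\phi$ is restricted.

Conversely, suppose that some factor is not allowed. We construct a non-trivial splitting. If $V$ carries a form, let $I$ be a maximal totally isotropic submodule. Its singular vectors form a submodule, so $I=0$ unless $p=2$ and $V$ is orthogonal, and then $\dim I\le1$. Also $I^\perp/I$ is an orthogonal sum of irreducible modules. So $\phi$ is a commuting product of homomorphisms to the classical groups of their preimages in $I^\perp$, and it suffices to split one of these.

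We may thus assume that $\bar V=V/\rad V$ is irreducible, where $\bar V=V$ in the linear case. By Steinberg's tensor product theorem, $\bar V=A\otimes B^{[1]}$ with $A$ restricted and $B$ non-trivial. An invariant bilinear form on $\bar V$ is the product of forms on $A$ and $B^{[1]}$. So $A$ and $B$ give a non-trivial splitting, except perhaps when $p=2$ and $V$ is orthogonal. Assume we are in that case.

If $A$ is non-trivial, then $\Sp(A)\otimes\Sp(B^{[1]})$ preserves a quadratic form on $\bar V$ with the given polarisation. Its pullback to $V$ differs from the form on $V$ by the square of an $H$-invariant linear form. The kernel of this linear form is a complement to $\rad V$ isometric to $\bar V$, and we again obtain a splitting.

If $A$ is trivial, then $d\phi$ maps into $\Hom(\bar V,\rad V)$. If $d\phi\ne0$, then $\bar V$ is a quotient of $L(H)$, which is a sum of Weyl modules whose high weights are highest roots. The only highest root divisible by $2$ is $2\lambda_1$ in type $C_m$, and that factor is allowed. So $d\phi=0$, and $\phi$ factors through $F$. \qed

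\section{Centralisers}

Let $X$ be $L$-irreducible and put $C=C_G(X)^\circ$. Every root of $C$ lies in $R$, and Theorem \ref{thm:cent}(i) is Lemma \ref{lem:inv}(i).

\subsection{Lifting fixed vectors to the group}

\begin{lemma}\label{lem:lift}
If $\alpha\in R$ and $d(\alpha)<p$, then $\alpha$ is a root of $C$.
\end{lemma}

\begin{proof}
Let $Q(i)$ be generated by the root subgroups whose roots restrict to $k\alpha$ with $k\ge i$, and put $Q=Q(1)$. The group $Q(i)/Q(i+1)$ is central in $Q/Q(i+1)$. Since $S$ acts on its root coordinates by a single character, $L$ acts on it linearly, and it is isomorphic to $V_{i\alpha}$.

Let $n$ be a primitive root modulo $p$, or $n=2$ if $p=\infty$. Then $n^i\ne n$ in $K$ for $2\le i\le d(\alpha)$. Choose $s\in S$ with $\alpha(s)=n$.

We claim that each $e\in V_\alpha$ has a unique lift $u\in Q$ with $sus^{-1}=u^n$. The equation holds modulo $Q(2)$ for any lift. Suppose it has a unique solution $u$ modulo $Q(i)$. Replacing $u$ by $uz$, with $z\in Q(i)$, changes the class of $sus^{-1}u^{-n}$ in $V_{i\alpha}$ by $(n^i-n)z$. So there is a unique solution modulo $Q(i+1)$, and the claim follows.

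Take $0\neq e\in V_\alpha^X$. As $X$ commutes with $s$, it centralises $u$. The closure of the $S$-orbit of $u$ is connected and contains $1$, so it lies in $C_Q(X)^\circ$. The root system of $C$ is reduced, so $C_Q(X)^\circ$ is a single root subgroup, with root $k\alpha$ for some $k\ge1$. It has a non-constant $S$-equivariant map to $V_\alpha$, so $k=1$.
\end{proof}

The next result is the key to bad characteristic.

\begin{proposition}\label{prop:depth}
If $\alpha\in R$ and $d(\alpha)\ge p$, then $p=2$ and $2\alpha\in R$.
\end{proposition}

\begin{proof}
Take $G$ simple and $L$ maximal, and let $0\ne e\in V_\alpha^X$. If $e^{[p]}\ne0$ then $p\alpha\in R$, and $p=2$ by Lemma \ref{lem:inv}(iv). So in each case it is enough to show that $e^{[p]}\neq0$.

\emph{Classical types.} Here $d(\alpha)=p=2$, and we show directly that $2\alpha\in R$. Replace $X$ by its preimage in the symplectic or orthogonal group. Then $L=\GL(W)\times\Sp(U)$ or $\GL(W)\times\SO(U)$, with $\dim W\ge2$ in the orthogonal case. We have $V_\alpha=W\otimes U$, and $V_{2\alpha}$ contains the alternating tensors in $W\otimes W$.

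The vector $e$ embeds the irreducible $X$-module $W^*$ in $U$. If its image were totally isotropic, the singular vectors in it would form a non-zero totally singular submodule. This is impossible as $X$ is irreducible. So $W^*$ has a non-zero invariant alternating form, and $2\alpha\in R$.

\emph{The diagrams $(G_2,2)$, $(F_4,1)$, $(E_6,2)$, $(E_7,1)$, $(E_8,8)$ and $(F_4,4)$.} Again $d(\alpha)=p=2$. For $x=\sum c_\gamma e_\gamma\in V_\alpha$ we have $x^{[2]}=\sum_{\gamma<\delta}c_\gamma c_\delta[e_\gamma,e_\delta]$.

In the first five cases $V_{2\alpha}$ is spanned by $e_\rho$, where $\rho$ is the highest root, and $[e_\beta,e_{\rho-\beta}]=\pm e_\rho$. For $(F_4,4)$, let $\rho$ be the highest short root. The roots of $V_\alpha$ are short, and the structure constants are $\pm1$ for pairs with sum $\rho$ and even for all other pairs. In every case $x^{[2]}=q(x)e_\rho$ for a non-zero quadratic form $q$, which must be $L'$-invariant. By Lemma \ref{lem:inv}(ii), $e^{[2]}\ne0$.

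\emph{The other diagrams of types $G_2$ and $F_4$.} For $(G_2,1)$ and $(F_4,3)$, the module $V_\alpha$ is $K^2$ or $K^2\otimes K^3$, so $X$ has no non-zero fixed vector. The diagram $(F_4,2)$ has depth $3$ and is excluded by Lemma \ref{lem:cubic}.

\emph{The other diagrams of type $E_n$.} Suppose that $e^{[p]}=0$. We compare lengths of cocharacters, as in the Kirwan--Ness theory of optimal cocharacters. Give coroots squared length $2$, and let $\varpi$ be the fundamental coweight for $\beta$.

Let $\mu$ be the sum of the positive coroots of the subsystem $J$ in Theorem \ref{thm:uga}. A component $A_k$ contributes $k(k+1)(k+2)/3$ to $|\mu|^2$. So $|\mu|^2\le8$, $20$ or $60$ for $p=2$, $3$ or $5$ respectively. Write $L(G)_{\mu\ge2}$ for the sum of the weight spaces of $\mu$ with weight at least $2$. It is $P_\mu$-stable, so $G\cdot L(G)_{\mu\ge2}$ is closed. Hence $e\in L(G)_{\mu'\ge2}$ for some conjugate $\mu'$ of $\mu$.

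Two parabolic subgroups share a maximal torus. So, conjugating $\mu'$ within $P_{\mu'}$, we may assume that its image lies in $QL$, with $Q$ as in Lemma \ref{lem:lift}. Write $\mu'=u\cdot\nu$, with $u\in Q$ and $\nu$ a cocharacter of $L$. The space $L(G)_{\nu\ge2}$ is $S$-stable and contains $u^{-1}e$. So it contains the component of $u^{-1}e$ in $V_\alpha$, which is $e$.

Write $\nu=c\varpi+\nu'$, with $\nu'$ a rational cocharacter of $L'$. If $c<2$ then a multiple of $\nu'$ drives $e$ to $0$, contrary to Lemma \ref{lem:fixed}. So $c\geq2$ and $4|\varpi|^2\le|\nu|^2=|\mu|^2$. That is, $|\varpi|^2\le2$, $5$ or $15$ respectively. The values of $|\varpi|^2$ are the diagonal entries of the inverse Cartan matrix:
\[
\begin{array}{lll}
 & |\varpi|^2 & d(\alpha)\\ \hline
E_6 & 4/3,\ 2,\ 10/3,\ 6,\ 10/3,\ 4/3 & 1,2,2,3,2,1\\
E_7 & 2,\ 7/2,\ 6,\ 12,\ 15/2,\ 4,\ 3/2 & 2,2,3,4,3,2,1\\
E_8 & 4,\ 8,\ 14,\ 30,\ 20,\ 12,\ 6,\ 2 & 2,3,4,6,5,4,3,2
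\end{array}
\]
With $d(\alpha)\ge p$, the bound holds only for $(E_6,2)$, $(E_7,1)$ and $(E_8,8)$, which were treated above. This contradiction shows that $e^{[p]}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cent}(ii)]
Let $\alpha\in R$. If $d(\alpha)<p$ then $\alpha$ is a root of $C$, by Lemma \ref{lem:lift}. Otherwise $p=2$, and $2\alpha\in R$ by Proposition \ref{prop:depth}. If $d(2\alpha)\ge2$, the same proposition gives $4\alpha\in R$, contrary to Lemma \ref{lem:inv}(iv). So $d(2\alpha)=1$ and $2\alpha$ is a root. Then $\alpha$ is not a root, since the root system of $C$ is reduced.
\end{proof}

\subsection{The table of roots}
Now let $X$ be semisimple. In Table \ref{tab}, $X$ stands for its image in the product of those factors of $L'$ which occur in the marked diagram. We lift it to the simply connected cover, and containments are up to conjugacy. The modules $W$, $W_1$, $W_2$ are natural modules for linear factors, or their duals, possibly of dimension one. The module $U$ is the natural orthogonal or symplectic module, and $\Delta$ is a spin or half-spin module.

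\begin{table}[ht]
\centering\small
\caption{The weights of $S$ on $C_{L(G)}(X)$, for $X$ semisimple. For a marked diagram not listed, $\alpha\notin R$.}\label{tab}
\begin{tabular}{llll}\hline
Diagram of $\alpha$ & $d(\alpha)$ & $V_\alpha$ & $\alpha\in R$ if and only if\\ \hline
$(A_n,k)$ & 1 & $W_1\otimes W_2$ & $W_1^*\cong W_2$\\
$(B_n,k)$; $(C_n,k)$, $k<n$; & 1 for $(B_n,1)$, & $W\otimes U$ & $W^*$ is a submodule of $U$\\
\quad $(D_n,k)$, $k\le n-2$ & $(D_n,1)$; else 2 & &\\
$(C_n,n)$ & 1 & symmetric tensors & $W$ has an invariant symmetric form\\
$(D_n,n-1)$, $(D_n,n)$ & 1 & $\bigwedge^2W$ & $W$ has an invariant alternating form\\ \hline
$(F_4,4)$ & 2 & $\Delta(B_3)$ & $X\le G_2$\\
$(E_7,2)$ & 2 & $\bigwedge^3K^7$ & $p\ne2$, $X\le G_2$\\
$(E_7,4)$ & 4 & $K^2\otimes K^3\otimes K^4$ & $p\ge5$, $X=A_1$ acting via $1$, $2$, $3$\\
$(E_7,5)$ & 3 & $\bigwedge^2K^5\otimes K^3$ & $p\ge5$, $X=A_1$ acting via $4$, $2$\\
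$(E_7,6)$ & 2 & $K^2\otimes\Delta(D_5)$ & $X\le A_1G_2$\\
$(E_7,7)$ & 1 & $K^{27}$ & $X\le F_4$\\
$(E_8,1)$ & 2 & $\Delta(D_7)$ & $X\le G_2G_2$\\
$(E_8,2)$ & 3 & $\bigwedge^3K^8$ & $p\ne3$, $X\le A_2$ acting via $11$\\
$(E_8,6)$ & 4 & $K^3\otimes\Delta(D_5)$ & $p\ge5$, $X\le A_1A_1$\\ \hline
\end{tabular}
\end{table}

The forms in the table are bilinear and non-zero. The three non-simple subgroups are embedded as follows.
\begin{itemize}
\item For $(E_7,6)$, the factor $A_1$ is diagonal in $\SL_2$ and the factor $B_1$ of $B_1B_3<D_5$, without twists, and $G_2<B_3$.
\item For $(E_8,1)$, we have $G_2G_2<B_3B_3<D_7$.
\item For $(E_8,6)$, the group $A_1A_1$ acts on $K^3$ as $(2,0)$, and on the natural module for $D_5$ as $(4,0)+(0,0)+(1,1)$.
\end{itemize}
In characteristic zero, the subgroups in the lower part of the table are the familiar connected reductive centralisers of nilpotent elements whose weighted diagram has one non-zero label.

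\begin{proof}[Proof of Theorem \ref{thm:cent}(iii)]
The classical lines are immediate, as $X$ is irreducible on $W$, $W_1$ and $W_2$. For the rest, take $G$ simple and $L$ maximal.

\emph{Diagrams not listed.} The diagrams $(G_2,1)$ and $(F_4,3)$ were excluded in the proof of Proposition \ref{prop:depth}. Lemma \ref{lem:cubic} excludes $(F_4,2)$, $(E_6,4)$, $(E_7,3)$ and $(E_8,7)$. Lemma \ref{lem:inv}(iv) and the lists of weighted Dynkin diagrams \cite[\S13.1]{Car} exclude $(E_8,3)$, $(E_8,4)$ and $(E_6,k)$ for $k=1,3,5,6$. We treat $(E_8,5)$ below.

This leaves the five diagrams in which $V_{2\alpha}$ is the root space of the highest root $\rho$. Put $\delta=\rho-\beta$ and $v=e_\beta+e_\delta$. The roots $\beta$ and $\delta$ are long, and $\beta^\vee+\delta^\vee=\rho^\vee$. So each other root $\gamma$ of $V_\alpha$ pairs with $(\beta^\vee,\delta^\vee)$ to give $(1,0)$ or $(0,1)$. Accordingly $\gamma-\beta$ or $\gamma-\delta$ is a root of $L$, and its root vector maps $v$ to $\pm e_\gamma$. Also $T\cdot v$ is dense in $Ke_\beta+Ke_\delta$. Hence $L\cdot v$ is dense in $V_\alpha$.

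The roots of $L$ just used are exactly those not orthogonal to both $\beta$ and $\delta$. By dimension, the connected stabiliser of $v$ is generated by $(\ker\beta\cap\ker\delta)^\circ$ and the remaining root subgroups of $L$. This group is reductive. It centralises the two-dimensional torus generated by $\beta^\vee$ and $\delta^\vee$, so it is not $L$-irreducible. By Lemma \ref{lem:inv}(iii), $\alpha\notin R$.

\emph{The diagrams $(E_7,5)$ and $(E_8,5)$.} Here $\alpha\in R$ when the dual of $K^3$, respectively $K^4$, embeds in $\bigwedge^2K^5$. The image of $X$ in $\SL_5$ is $A_4$, $B_2$ $(p\ne2)$ or $A_1$ $(p\ge5)$. The first two are irreducible on $\bigwedge^2K^5$. For $A_1$ the composition factors are $6$ and $2$, and the Lie algebra of $A_1$ gives a submodule $2$. The module $6$ has dimension $7$, or $4$ if $p=5$. This gives the line $(E_7,5)$. It also excludes $(E_8,5)$, since $p=5$ is ruled out there by Proposition \ref{prop:depth}.

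\emph{The diagram $(E_7,4)$.} Suppose $\alpha\in R$. A factor $A_2$ of $X$ would act trivially on $K^2$ and $K^4$, so $X$ does not map onto $\SL_3$. Hence its image there is $A_1$ and $p\ne2$. Also $p\ne3$ by Proposition \ref{prop:depth}. The dual of $K^4$ embeds in $K^2\otimes K^3$, which is therefore reducible. By Steinberg's theorem, one factor $A_1$ acts on $K^2$ and $K^3$ with the same twist. Since $1\otimes2=3+1$, this gives the stated condition, which is clearly sufficient.

\emph{The remaining seven lines.} We first check the conditions on $p$. Proposition \ref{prop:depth} excludes $p=3$ for $(E_8,2)$ and $(E_8,6)$. If $p=2$ then $\SL_7$ has no proper irreducible connected subgroup, which excludes $(E_7,2)$. If $p=2$ and $\alpha\in R$ has diagram $(E_8,6)$, then $X$ maps onto $\SL_3$ and $2\alpha\in R$. So $K^3$ or its dual embeds in the natural module for $D_5$. This submodule is not self-dual, so it is totally singular, a contradiction.

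Under the stated conditions on $p$, let $M$ be the subgroup in the table. Guralnick and Lawther \cite[Tables 1.2, 1.3, 1.5]{GL} show that there is a dense orbit on the lines in $V_\alpha$, or for $(E_7,6)$ and $(E_8,6)$ on the $2$-spaces and $3$-spaces in $\Delta(D_5)$. They also show that its connected stabiliser is semisimple of the same type as $M$. Thus $L$ has a dense orbit on $V_\alpha$ with reductive stabiliser of dimension $\dim M$.

Each $M$ is $L$-irreducible. For $A_1G_2$ and $G_2G_2$ with $p=2$, this follows from \cite[Proposition 3.1(iii)]{LT}, since $G_2$ preserves no non-zero quadratic form on its $6$-dimensional module. Each $M$ also fixes a non-zero vector $e\in V_\alpha$:
\begin{itemize}
\item this is standard for $F_4$ on $K^{27}$, and for $G_2$ on $\bigwedge^3K^7$ and on $\Delta(B_3)$;
\item it follows for $A_1G_2$ and $G_2G_2$, as the half-spin modules restrict to $B_1B_3$ and $B_3B_3$ as tensor products of spin modules;
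\item $A_2$ fixes the alternating form $\mathrm{tr}(x[y,z])$;
\item for $A_1A_1$, the module $\Delta(D_5)=(3,0)\otimes((1,0)+(0,1))$ contains $(2,0)$.
\end{itemize}
By Lemma \ref{lem:inv}(iii), $e$ lies in the dense orbit, so $M$ is its connected stabiliser. By the same lemma, every non-zero vector fixed by $X$ is $L$-conjugate to $e$. Hence $\alpha\in R$ if and only if $X$ is conjugate to a subgroup of $M$.
\end{proof}

\section{Applying the main results}

\subsection{Separability}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
We have $C_L(X)^\circ=S$. Let $N$ be the number of weights in $R$ which are not roots of $C_G(X)^\circ$. By Theorem \ref{thm:cent}(i),
\[ \dim C_{L(G)}(X)-\dim C_G(X)=\bigl(\dim C_{L(L)}(X)-\dim S\bigr)+N. \]
The first assertion now follows from Theorem \ref{thm:cent}(ii).

Let $X$ be connected, and write $X(T)$ for the character group of $T$. For a closed subsystem $\Psi\subseteq\Phi_L$ of full rank, let $L_\Psi$ be generated by $T$ and the root subgroups for $\Psi$. It fixes the subspace
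\[ \{t\in L(T): d\gamma(t)=0\text{ for all }\gamma\in\Psi\}=\Hom(X(T)/\Z\Psi,K). \]
This is larger than $L(S)$ exactly when $X(T)/\Z\Psi$ has $p$-torsion. So $X$ is non-separable in $L$ if it lies in a conjugate of such a group $L_\Psi$.

Conversely, let $X$ fix $v\in L(L)\setminus L(S)$. It then fixes the nilpotent part of $v$, which is zero by Lemma \ref{lem:fixed}. After conjugating, $v\in L(T)$. Then $X\le C_L(v)^\circ=L_\Psi$, where $\Psi=\{\gamma\in\Phi_L:d\gamma(v)=0\}$ \cite[Lemma 3.7]{Ste}. As $X$ is irreducible, $\Psi$ has full rank, and the existence of $v$ shows that $X(T)/\Z\Psi$ has $p$-torsion.

Such torsion occurs exactly when $X(T)/\Z\Phi_L$ has $p$-torsion, which is (i), or $p$ divides $|\Z\Phi_L:\Z\Psi|$. In the latter case some homomorphism $\Z\Phi_L\to\Z/p$ kills $\Psi$ and is non-zero on some component of $\Phi_L$. It defines an element of order $p$, with semisimple centraliser, in the complex adjoint group of that component. By the theory of Borel and de Siebenthal, this centraliser is obtained by deleting a node labelled $p$, and (ii) holds. Conversely, deleting such a node gives a subsystem of index $p$.
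\end{proof}

For $G$ adjoint of type $E_n$, condition (i) never holds, and the subsystem subgroups in (ii) are as follows.
\[
\begin{array}{ll}
p=2: & D_aD_b<D_{a+b}\ (a,b\ge2),\quad A_1A_5<E_6,\quad A_1D_6,\,A_7<E_7,\quad D_8,\,A_1E_7<E_8;\\
p=3: & A_2^3<E_6,\quad A_2A_5<E_7,\quad A_8,\,A_2E_6<E_8;\\
p=5: & A_4^2<E_8.
\end{array}
\]
Together with Table \ref{tab}, this decides separability for every connected $G$-cr subgroup.

There is also a consequence for disconnected subgroups. Let $(G,p)$ be $(G_2,3)$, $(F_4,3)$ or $(E_8,5)$. Then $p$ is pretty good, in the sense of \cite{Her}, for each proper Levi subgroup $L$, so all subgroups of $L$ are separable in $L$. Hence every $G$-cr subgroup which is not $G$-irreducible is separable in $G$.

\subsection{Examples and corrections}\label{sec:examples}
Let $G=E_8$, and let $L$ have type $A_7$ and be maximal, with natural module $W$. The positive weights of $S$ are $\alpha$, $2\alpha$ and $3\alpha$, with diagrams $(E_8,2)$, $(D_8,8)$ and $(A_8,1)$. So for $X$ semisimple and $L$-irreducible, $C_G(X)^\circ$ has type $A_1$ if $W$ is symplectic or $X=A_2$. Otherwise it is a one-dimensional torus. The only non-separable such subgroup is $A_2$ with $p=2$, for which $\dim C_{L(G)}(X)=5$.

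For $p\ge5$, Theorem \ref{thm:main}(iv) gives a restricted subgroup $A_1A_1$ of this $L$ with $W=(1,3)$. It has irreducible diagonal subgroups $A_1$ with $W=1^{[r]}\otimes3^{[s]}$, where $r\ne s$. These groups are missing from the table for $A_7$ in the arXiv version of \cite{LT}, and must be added to Theorem 1.1 there.

Our results also amend three entries in the table for $F_4$ in that version. We use its labels.
\begin{itemize}
\item For $p\ne2$ and $r=s$, the subgroup $L_{123}(\#6)$ lies in $G_2<B_3$. Its connected centraliser is $A_1$ and not a torus.
\item For $p=2$, the subgroup $L_{123}(\#2)=A_3<B_3$ is non-separable, by Theorem \ref{thm:sep}(ii).
\item For $p=2$, let $X$ be the untwisted diagonal $A_1$ in $L_{13}$. Recording a weight by its coefficients of $\alpha_2$ and $\alpha_4$, we find $R=\{\pm(2,0),\pm(1,1),\pm(2,2)\}$. So $C_G(X)^\circ$ has type $A_1A_1$ and not $A_2$, and $X$ is non-separable.
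\end{itemize}

\end{document}
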